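\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\Lie}{\mathrm{Lie}}


\begin{document}

\title[Rational periods and rational curves]
{Rational periods and rational curves on quotients of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{IL}, a computer-assisted classification is used to show that the quotient of an abelian variety by a non-trivial automorphism of finite order and age at most $1$ contains a rational curve. We give a short proof which needs no classification. The branch points of a cyclic cover of the line are moved until the periods of a vector-valued differential become rational. The one situation this misses, a symplectic automorphism of a surface, is settled by Riemann--Roch.
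\end{abstract}

\maketitle

\section{Introduction}

Let $A=V/\Lambda$ be a complex abelian variety of dimension $n$, and let $g$ be an automorphism of $A$ of finite order, fixing the origin. Put $e(x):=e^{2\pi i x}$ and list the eigenvalues of $g$ on $V=\Lie(A)$ as $e(x_1),\ldots,e(x_n)$, with $0\le x_i<1$. We call $(x_1,\ldots,x_n)$ the \emph{type} of $g$ and $\age(g):=\sum x_i$ its \emph{age}. Whether $A/\langle g\rangle$ has rational curves is closely tied to this number. Koll\'ar and Larsen \cite{KL} proved that the quotient is uniruled when $0<\age(g)<1$. On the other hand, $-1$ has age $3/2$ on a threefold, and by a theorem of Pirola \cite{P}, the Kummer variety of a very general abelian threefold has no rational curve.

Im and Larsen \cite{IL} showed that a rational curve exists whenever $0<\age(g)\le 1$. Their proof, the only one we know of, quotes \cite{KL} for ages less than $1$ and lists the thirty-five possible types of age $1$ by computer. These types are then treated using complex multiplication, several explicit curves, and the results of Bogomolov and Tschinkel \cite{BT} on rational curves on K3 surfaces. In this paper, we reprove their theorem (Theorem~\ref{main} below) without any of these ingredients, including \cite{KL}.

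The idea is to integrate a $V$-valued differential
$$\omega=\bigl(P_1F^{x_1-1},\ldots,P_nF^{x_n-1}\bigr)\,dz,$$
where $F$ and the $P_i$ are polynomials in $z$. Going around a simple root of $F$ multiplies $\omega$ by $g$. If the periods lie in $\Lambda$, the integral is therefore a well-defined map to $A/\langle g\rangle$. We show that, as the polynomials vary, the periods fill an open set. They can thus be made to lie in $\Lambda\otimes\bbq$, and it remains only to clear denominators. The age enters through a count of the coefficients of $F$. After discarding the fixed part of $A$, the count fails only for surfaces with $\det g=1$, for which we write down a suitable divisor of self-intersection $-2$.

Three ideas are taken from \cite{IL}: to look for an equivariant map to $A$ from a cyclic cover of $\bbp^1$, to replace $A$ by the image of $1-g$, and to pass to a K3 surface in dimension $2$. Deducing the existence of special members of a family from the openness of a period map is the method of Green's density argument for Noether--Lefschetz loci \cite{CHM}, which Colombo and Pirola \cite{CP} applied to Jacobians. The components of $\int\omega$ are Schwarz--Christoffel integrals, whose period maps are studied in \cite{DM}. The evaluation of Fermat periods by beta functions is classical (see Rohrlich's appendix to \cite{G}), and testing a period map at the Fermat point is a familiar device (see, e.g., \cite{CT}). So is the use of $(-2)$-classes on Kummer surfaces (see, e.g., \cite{RS}). What we add is Proposition~\ref{open} and its application to this problem.

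\section{Varying periods}

Throughout this section, we fix $n\ge 1$, rational numbers $x_1,\ldots,x_n\in(0,1)$, and an integer $m\ge 2$ such that
\begin{equation}
\tag{$\ast$} mx_i\notin\bbz\ \text{ for all $i$},\qquad\text{and}\qquad \sum_{i=1}^n\lfloor mx_i\rfloor\le m-2.
\end{equation}
We write $d_i:=\lfloor mx_i\rfloor$ and $s_i:=d_1+\cdots+d_i$, with $s_0:=0$.

Let $\zeta:=e(1/m)$. Let $\gamma_0$ be the loop which runs along the real axis from $0$ to a small circle centered at $1$, goes once counterclockwise around the circle, and returns to $0$ along the real axis. For $0\le k<m$, let $\gamma_k:=\zeta^k\gamma_0$. If $F$ is a polynomial with $F(0)=1$, a power of $F$ along a path starting at $0$ always means the branch with initial value $1$.

\begin{lem}\label{beta}
If $l$ is a positive integer and $t$ is a rational number with $mt\notin\bbz$, there is a constant $I\ne 0$ such that
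$$\int_{\gamma_k}z^{l-1}(1-z^m)^{t-1}\,dz=\zeta^{kl}I\qquad(0\le k<m).$$
\end{lem}

\begin{proof}
The substitution $z\mapsto\zeta^kz$ gives the formula, with $I=I(t)$ the integral over $\gamma_0$. This is an entire function of $t$. For $\mathrm{Re}\,t>0$, we can shrink the circle to a point and obtain
$$I(t)=(1-e(t))\int_0^1z^{l-1}(1-z^m)^{t-1}\,dz=\frac{1-e(t)}{m}\cdot\frac{\Gamma(l/m)\,\Gamma(t)}{\Gamma(t+l/m)}.$$
By analytic continuation, the last expression equals $I(t)$ for all $t\notin\bbz$. If $mt\notin\bbz$, neither $t$ nor $t+l/m$ is an integer, so $I(t)\neq 0$.
\end{proof}

Now consider the polynomials
$$F:=1-z^m+\sum_{j=1}^{s_n}c_jz^j,\qquad P_i:=\sum_{l=1}^{m-1-d_i}b_{il}z^{l-1}\quad(1\le i\le n).$$
The coefficients $b=(b_{il})$ are arbitrary complex numbers. We restrict $c=(c_j)$ to a neighborhood of $0$ so small that $F$ has no root on any $\gamma_k$ and has one simple root inside each of the $m$ circles. As $\deg F=m$ by ($\ast$), there are no other roots, and the $\gamma_k$ generate the fundamental group of $U:=\bbc\setminus F^{-1}(0)$. Define $\omega$ as in the introduction, and for $u\in\bbc^n$ set
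$$\Pi(u,b,c):=\Bigl(u+\int_{\gamma_k}\omega\Bigr)_{0\le k<m}\in(\bbc^n)^m.$$
The map $\Pi$ is linear in $(u,b)$. Since the paths are fixed and avoid the roots of $F$, it is holomorphic and can be differentiated under the integral sign.

\begin{prop}\label{open}
The values $\Pi(u,b,c)$ with $b\ne 0$ include a non-empty open subset of $(\bbc^n)^m$.
\end{prop}

\begin{proof}
It is enough to show that the derivative of $\Pi$ is surjective at the point
$$u=0,\qquad F=1-z^m,\qquad P_i=z^{m-2-s_i}.$$
This choice of $P_i$ is allowed because $d_i\le s_i\le m-2$.

Let $\chi_{i,l}\in(\bbc^n)^m$ be the element whose $k$th entry is $\zeta^{kl}$ times the $i$th standard basis vector of $\bbc^n$. It depends only on $i$ and on $l$ mod $m$. By the Vandermonde determinant, the $\chi_{i,l}$ with $1\le i\le n$ and $0\le l<m$ form a basis.

We have $\partial\Pi/\partial u_i=\chi_{i,0}$, and by Lemma~\ref{beta} with $t=x_i$, the derivative $\partial\Pi/\partial b_{il}$ is a non-zero multiple of $\chi_{i,l}$. The span $W$ of these derivatives therefore contains all the basis vectors except
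\begin{equation}\label{missing}
\chi_{i,m-d_i},\ldots,\chi_{i,m-1}\qquad(1\le i\le n).
\end{equation}

The $i$th component of $\partial\omega/\partial c_j$ is $(x_i-1)z^{m-2-s_i+j}(1-z^m)^{x_i-2}\,dz$. By Lemma~\ref{beta} with $t=x_i-1$,
$$\frac{\partial\Pi}{\partial c_j}=\sum_{i=1}^n\mu_{ij}\,\chi_{i,\,m-1-s_i+j},\qquad\mu_{ij}\ne 0.$$
The $i$th term lies outside $W$ exactly when $j$ is congruent mod $m$ to one of $s_{i-1}+1,\ldots,s_i$. These numbers and $j$ all lie in $[1,m-2]$, so this happens exactly when $s_{i-1}<j\le s_i$. Thus, modulo $W$, each $\partial\Pi/\partial c_j$ reduces to a single term. As $j$ runs from $s_{i-1}+1$ to $s_i$, we obtain non-zero multiples of $\chi_{i,m-d_i},\ldots,\chi_{i,m-1}$ in turn. This accounts for all the vectors \eqref{missing}.
\end{proof}

\section{Constructing rational curves on $A/\langle g\rangle$}

We first turn rational periods into rational curves.

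\begin{thm}\label{criterion}
Let $g$ be a finite order automorphism of $A=V/\Lambda$ of type $(x_1,\ldots,x_n)$, where $n\ge1$ and every $x_i$ is positive. If \textup{($\ast$)} holds for some integer $m\ge 2$, there is a non-constant morphism $\bbp^1\to A/\langle g\rangle$.
\end{thm}

\begin{proof}
Identify $V$ with $\bbc^n$ so that $g=\mathrm{diag}(e(x_1),\ldots,e(x_n))$. As $\Lambda\otimes\bbq$ is dense in $V$, Proposition~\ref{open} provides $(u,b,c)$ with $b\ne0$ and $\Pi(u,b,c)\in(\Lambda\otimes\bbq)^m$. Multiplying $u$ and $b$ by a common denominator, we may assume
$$\lambda_k:=u+\int_{\gamma_k}\omega\in\Lambda\qquad(0\le k<m).$$
Let $v:=(1-g)^{-1}u$, and consider the multivalued holomorphic function
$$f(z):=v+\int_0^z\omega$$
on $U$. Continuation along $\gamma_k$ replaces $\omega$ by $g\omega$, so it replaces $f$ by
$$v+\int_{\gamma_k}\omega+g(f-v)=gf+\lambda_k.$$
Every branch of $f$ is therefore of the form $g^af+\lambda$ with $a\in\bbz$ and $\lambda\in\Lambda$, and $f$ induces a single-valued holomorphic map $\phi\colon U\to A/\langle g\rangle$. It is not constant, since $df=\omega\ne0$ and $V\to A/\langle g\rangle$ has discrete fibers.

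Let $w$ be a local coordinate centered at a point of $\bbp^1\setminus U$. There the $i$th component of $\omega$ has the form $w^{\alpha_i-1}h_i(w)\,dw$, with $h_i$ holomorphic at $0$. At a root of $F$, we can take $\alpha_i=x_i$. At $\infty$, since $\deg P_i\le m-2-d_i$, we can take $\alpha_i=d_i+1-mx_i$. In both cases $\alpha_i$ is a positive multiple of $1/N$, where $N$ is the order of $g$. Hence $f$ is given by a convergent power series in $w^{1/N}$, and $\phi$ extends continuously to $w=0$. By Riemann's removable singularity theorem, $\phi$ extends to a holomorphic map on $\bbp^1$, which is algebraic because $A/\langle g\rangle$ is projective.
\end{proof}

A type $(x,1-x)$ never satisfies ($\ast$), since $d_1+d_2=m-1$ when $mx\notin\bbz$. This is to be expected. The construction of $\phi$ applies to any complex torus, and a very general $2$-dimensional torus admits the automorphism $-1$ but contains no curves. In the next proof we use an ample divisor.

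\begin{prop}\label{surface}
Let $A$ be an abelian surface, and let $g$ be a finite order automorphism of type $(x,1-x)$, where $0<x<1$. Then there is a rational curve on $A/\langle g\rangle$.
\end{prop}

\begin{proof}
The real scalar $g+g^{-1}=2\cos 2\pi x$ preserves $\Lambda$, so it is an integer, and $g$ has order $2$, $3$, $4$, or $6$. The maps $A/\langle g^a\rangle\to A/\langle g\rangle$ are finite, so we may replace $g$ by a power and assume that its order is $p\in\{2,3\}$. Its eigenvalues are then $e(\pm1/p)$, and it has $\deg(1-g)=|1-e(1/p)|^4\ge 9$ fixed points.

The images of these points are the singularities of $A/\langle g\rangle$, and they are Du Val points of type $A_{p-1}$. We recall what this means for the minimal resolution $Y$ (see \cite[Ch.~4]{R}): each exceptional fiber is a chain of $p-1$ smooth rational curves of self-intersection $-2$, and the invariant $2$-form on $A$ induces a nowhere vanishing $2$-form on $Y$. As $A$ has no non-zero invariant holomorphic $1$-form, $Y$ is a K3 surface. Riemann--Roch thus reads $\chi(\mathcal O_Y(D))=2+D^2/2$.

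Let $Z_1,\ldots,Z_4$ be four distinct reduced exceptional fibers. They are disjoint, $Z_i^2=-2$, and $Z_i\cdot E\le0$ for every exceptional curve $E$. Let $H$ be the pullback to $Y$ of an ample Cartier divisor on $A/\langle g\rangle$, and write $H^2=2\delta$, where $\delta$ is a positive integer. By Lagrange's theorem, $\delta+1=a_1^2+\cdots+a_4^2$ for some integers $a_i\ge0$. The divisor
$$D:=H-a_1Z_1-\cdots-a_4Z_4$$
satisfies $D^2=-2$ and $D\cdot H>0$, and $D\cdot E\ge0$ for every exceptional curve $E$. Since $H$ is nef, Serre duality gives $h^2(D)=h^0(-D)=0$, so $h^0(D)\ge 1$.

Choose an effective divisor in $|D|$. As $D^2<0$, it has an irreducible component $C$ with $D\cdot C<0$. This forces $C^2<0$, so $C\cong\bbp^1$ by adjunction. It also shows that $C$ is not exceptional, so the image of $C$ in $A/\langle g\rangle$ is a rational curve.
\end{proof}

Together, these two results give the theorem of Im and Larsen.

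\begin{thm}\label{main}
If $g\ne1$ is a finite order automorphism of a complex abelian variety $A$ and $\age(g)\le1$, then there is a rational curve on $A/\langle g\rangle$.
\end{thm}

\begin{proof}
The abelian subvariety $B:=(1-g)A$ is non-zero and $g$-stable, and $\Lie(B)$ is the sum of the eigenspaces of $g$ for eigenvalues other than $1$. Restriction to $B$ preserves the age, and $B/\langle g\rangle\to A/\langle g\rangle$ is injective. We may therefore assume that $n\ge 1$ and that every $x_i$ is positive.

Let $N$ be the order of $g$, and take $m:=2N-1$. Since $Nx_i\in\bbz$ and $0<x_i<1$, the number $mx_i=2Nx_i-x_i$ is not an integer, and its integer part is $2Nx_i-1$. Condition ($\ast$) thus becomes $2N\age(g)-n\le 2N-3$, that is,
$$n+2N(1-\age(g))\ge 3.$$
Now $N(1-\age(g))$ is a non-negative integer. The inequality therefore holds, and Theorem~\ref{criterion} applies, unless $\age(g)=1$ and $n\le2$. In that case the type of $g$ is $(x,1-x)$, and Proposition~\ref{surface} applies.
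\end{proof}

\end{document}
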